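\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\m{{\mathfrak m}}
\def\Cl{{\rm Cl}}
\def\Disc{{\rm Disc}}
\def\Gal{{\rm Gal}}
\def\Hom{{\rm Hom}}
\def\tor{{\rm tor}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\newtheorem{tthm}{Theorem}
\newtheorem{rrem}[tthm]{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{Bounds on torsion in class groups of number fields of unbounded degree, with and without $L$-function conjectures}
\author{Claude}
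\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shankar and Tsimerman showed that standard $L$-function conjectures bound the $m$-torsion in the class group of a number field of fixed degree by $|\Disc|^{1/4+\epsilon}$, for $m\leq 5$. Under the same conjectures, we remove the restriction to fixed degree: the bound holds in every family of number fields whose root discriminants tend to infinity. We also obtain the exponents $1/3$, $7/16$, and $7/16$ for $m=6$, $10$, and $12$, the case $m=10$ requiring the conjectures for one abelian surface.

For cyclotomic fields of prime conductor and their maximal real subfields, we prove the exponent $1/4$ for $3$-torsion unconditionally. We prove the corresponding unconditional bound for the $5$-torsion in the minus class group.
\end{abstract}

\section{Introduction}

\subsection*{History and main results}

Let $K$ be a number field of degree $n$, write $D=|\Disc(K)|$, and let $h_m(K)$ be the order of $\Cl(K)[m]$. For fixed $m$ and $n$, one expects that $h_m(K)\ll D^\epsilon$. The class number formula gives the trivial bound
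\begin{equation}\label{eq:trivial}
h_m(K)\leq C_\epsilon^{\,n}D^{1/2+\epsilon}.
\end{equation}
This inequality is valid for all number fields at once. The factor $C_\epsilon^n$ can be absorbed into $D^\epsilon$ as soon as the root discriminant $D^{1/n}$ is large.

Improvements of \eqref{eq:trivial} have mostly concerned fields of fixed degree. Under the generalized Riemann hypothesis, Ellenberg and Venkatesh \cite{EV} obtain the exponent $\frac12-\frac1{2m(n-1)}$; see Frei, Sofos, and Widmer \cite{FSW} for applications of zero-free half-planes to this problem. Unconditionally, Bhargava, Shankar, Taniguchi, Thorne, Tsimerman, and Zhao \cite{BSTTTZ} obtain $\frac12-\frac1{2n}$ for $m=2$, and Chan and Koymans \cite{CK} go below $\frac13$ for $(n,m)=(2,3)$. The savings in the first two results disappear as $n$ grows. Shankar and Tsimerman \cite{ST} found a conditional method which has no such defect in the exponent. They compare $\Cl(K)[m]$ with the Selmer group of an elliptic curve, and prove that $h_m(K)=O_{n,\epsilon}(D^{1/4+\epsilon})$ for $m=2$, $3$, $4$, and $5$. The dependence on $n$ is unspecified, so their theorem does not apply to families such as the cyclotomic fields.

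Our first result makes their bound as uniform as \eqref{eq:trivial}, and extends it to further values of $m$. Define $\theta_m$ by the table
\begin{equation*}
\begin{array}{c|ccccc}
m&2,3,4,5&6&8&10&12\\ \hline
\theta_m&1/4&1/3&3/8&7/16&7/16
\end{array}
\end{equation*}

\begin{tthm}\label{thm:main}
For every $\epsilon>0$, there is a constant $C_\epsilon$, depending only on $\epsilon$, with the following property. Let $m$ be as in the table, and let $K$ be any number field. Assume the Hasse--Weil conjecture, the refined Birch and Swinnerton-Dyer conjecture, and the generalized Riemann hypothesis for the base changes to $K$ of the four elliptic curves in Lemma \ref{lem:examples}. If $m=10$, assume them also for the abelian surface in that lemma. Then
\begin{equation*}
h_m(K)\leq C_\epsilon^{\,n}D^{\theta_m+\epsilon}.
\end{equation*}
In particular, $h_m(K)\leq D^{\theta_m+o(1)}$ as $D^{1/n}\to\infty$, however the degree varies.
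\end{tthm}

Once the degree is allowed to grow, there are natural families in which all three conjectures can be dispensed with. For an imaginary abelian field $K$, let $h_5^-(K)$ be the order of the subgroup of $\Cl(K)[5]$ on which complex conjugation acts by $-1$.

\begin{tthm}\label{thm:cyclotomic}
Let $\eta>0$, let $q$ be a prime, and let $K\subset\Q(\zeta_q)$ have degree $n\geq q^{7/8+\eta}$. Then, unconditionally,
\begin{equation*}
h_3(K)\leq\Bigl(\frac{C_\eta\, q^2\log^2q}{n}\Bigr)^{n/4},
\quad\mbox{and}\quad
h_5^-(K)\leq\Bigl(\frac{C_\eta\, q^2\log^2q}{n}\Bigr)^{n/8}
\end{equation*}
where the second bound is for imaginary $K$. In particular, we have
\begin{equation*}
h_3(K)=O_\epsilon(D^{1/4+\epsilon})\quad\mbox{for }K=\Q(\zeta_q)\mbox{ and }K=\Q(\zeta_q+\zeta_q^{-1}),
\end{equation*}
and $h_5^-(K)=O_\epsilon(D^{1/8+\epsilon})$ for $K=\Q(\zeta_q)$.
\end{tthm}

The minus class number of $\Q(\zeta_q)$ is $D^{1/4+o(1)}$. Thus each of the last three bounds is the square root of the trivial one.

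\begin{rrem}{\rm
We comment on the scope of these results.
\begin{itemize}
\item[{\rm (a)}] For $m\leq 5$, the hypotheses of Theorem \ref{thm:main} are those of \cite{ST}. The case $m=8$ is a formal consequence of the case $m=4$. For $m=6$, $10$, and $12$, multiplying the bounds of \cite{ST} gives only the exponent $\frac12$, while $\theta_m$ is smaller than $\frac12-\frac1{2m(n-1)}$ for every $n\geq2$.

\item[{\rm (b)}] Only finitely many Galois number fields have bounded root discriminant and solvable Galois group of bounded derived length \cite{Leshin}. So for the family of all abelian fields, for example, Theorem \ref{thm:main} reads $h_m(K)=O_\epsilon(D^{\theta_m+\epsilon})$, with no dependence on the degree.

\item[{\rm (c)}] We do not obtain an exponent below $\frac14$, and we do not treat $m=7$, $9$, or $11$ for general $K$. Theorem \ref{thm:main} also gives no saving when the root discriminant is small. For arbitrary $m$, Proposition \ref{prop:general} gives the conditional bound $h_m(K)\leq C^nD^{1/4+\epsilon}$, with $C=C(E,m,\epsilon)$, for all $K$ containing the $m$-division field of a fixed elliptic curve $E/\Q$.
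\end{itemize}
}\end{rrem}

\subsection*{Method of proof}

The argument has four ingredients.
\begin{enumerate}
\item The starting point is the idea of \cite{ST}. If an abelian variety $A$ contains a direct sum of modules $\Z/m\Z$ and $\mu_m$, then each summand contributes a copy of $\Cl(K)[m]$ to a Selmer group of $A/K$, and the BSD formula bounds that Selmer group. We allow summands of different orders. Combining the inequalities given by several varieties then yields the new values of $m$.

\item Each term of the BSD formula must be estimated with a loss of at most $C^nD^\epsilon$. The delicate term is the regulator. Bounding it through the least height of a non-torsion point leads, in growing degree, to Lehmer's problem. We instead count all the points of small height by a congruence argument, and deduce that the Mordell--Weil lattice cannot be too dense.

\item For cyclotomic fields, we replace the BSD formula by Kato's divisibility in the main conjecture. Our residual representations are reducible, so we use only the form of his theorem in which $\ell$ is inverted. This suffices on minus parts, where the $\mu$-invariant vanishes by an argument of Greenberg and Vatsal \cite{GV}.\item Parseval's identity for modular symbols then replaces the Riemann hypothesis. The characters with vanishing central value are few, by a theorem of Chinta, and we remove them using the trivial bound in subfields.
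\end{enumerate}

\noindent Implied constants never depend on $K$ or on $n$. We write $X\lesssim Y$ if, for every $\epsilon>0$, we have $X\leq C^nD^\epsilon Y$ with $C$ depending only on $\epsilon$, $A$, and $m$.

\section{Estimating the BSD formula uniformly in the degree}

Fix a principally polarized abelian variety $A/\Q$ of dimension $g$ and conductor $N_A$. Let $Q$ be $D^{2g}$ times the norm of the conductor of $A/K$. Under an extension of local fields, the conductor exponent is multiplied by at most the ramification index. Hence
\begin{equation}\label{eq:conductor}
0\leq\log Q\leq 2g\log D+n\log N_A.
\end{equation}
We set
\begin{equation*}
\Lambda(A/K,s):=Q^{s/2}\bigl((2\pi)^{-s}\Gamma(s)\bigr)^{gn}L(A/K,s).
\end{equation*}
The three hypotheses in Theorem \ref{thm:main} are the following.

\begin{conj}[HWC]\label{conj:HW}
The function $\Lambda(A/K,s)$ extends to an entire function of order one, and $\Lambda(A/K,s)=\pm\Lambda(A/K,2-s)$.
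\end{conj}

\begin{conj}[BSD]\label{conj:BSD}
The group $\Sh_{A/K}$ is finite, and $L(A/K,s)$ vanishes at $s=1$ to order equal to the rank $\rho$ of $A(K)$. Its leading coefficient there is
\begin{equation}\label{eq:BSD}
L^*=D^{-g/2}\cdot\#\Sh_{A/K}\cdot R_{A/K}\cdot\frac{\Omega_{A/K}C_{A/K}}{(\#A(K)_\tor)^2}.
\end{equation}
\end{conj}
Here $R_{A/K}$ is the regulator. Letting $\omega$ be a N\'eron differential of $A/\Q$, we have
\begin{equation*}
\Omega_{A/K}=\prod_{v\mid\infty}\int_{A(K_v)}|\omega|_v,\qquad
C_{A/K}=\prod_{v\nmid\infty}c_v\,|\omega/\omega_v|_v,
\end{equation*}
where $c_v$ is the Tamagawa number and $\omega_v$ is a N\'eron differential of $A/K_v$.

\begin{conj}[GRH]\label{conj:GRH}
Every zero of $\Lambda(A/K,s)$ has real part $1$.
\end{conj}

We first dispose of the local terms.

\begin{lemma}\label{lem:local}
We have $\Omega_{A/K}C_{A/K}\geq e^{-O_A(n)}$.
\end{lemma}
\begin{proof}
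The period $\Omega_{A/K}$ is a product of at most $n$ factors, each equal to one of two positive constants. By the N\'eron mapping property, the base change of the N\'eron model of $A/\Q$ maps to the N\'eron model of $A/K_v$. So $\omega_v$ is an integral multiple of $\omega$, and $C_{A/K}\geq1$.
\end{proof}

Let $\mathcal M$ be the pullback of the Poincar\'e bundle along the graph of the polarization. It is symmetric and ample. If $\hat h$ is its absolute canonical height, then $R_{A/K}$ is the Gram determinant of $A(K)/A(K)_\tor$ for the quadratic form $n\hat h$. The next lemma also follows from Schmidt's uniform version of Northcott's theorem \cite{Schmidt}; we give a direct proof.

\begin{lemma}\label{lem:small}
For every $T\geq0$, we have
\begin{equation*}
\log\#\{P\in A(K):\hat h(P)\leq T\}\ll_A n(T+1).
\end{equation*}
\end{lemma}
\begin{proof}
Embed $A$ in $\P^N$ using $\mathcal M^{\otimes3}$. The points in question have absolute Weil height at most $B=3T+O_A(1)$. Let $k$ be the least positive integer with $k\log2>2B+\log2$. For each such point $x$ and each place $v\mid2$, choose coordinates for $x$ in $\mathcal O_v$ of which one is a unit, and reduce them modulo $2^k$. This attaches to $x$ an element of $(\mathcal O_K/2^k)^{N+1}$.

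Suppose that distinct points $x$ and $y$ give the same element. Choose a nonzero minor $z=x_iy_j-x_jy_i$. With absolute values extending the usual ones on $\Q$, the ratio
\begin{equation*}
\frac{|z|_v}{\max_a|x_a|_v\,\max_a|y_a|_v}
\end{equation*}
is at most $2^{-k}$ for $v\mid2$, at most $2$ for $v\mid\infty$, and at most $1$ otherwise. The product formula gives $k\log2\leq 2B+\log2$, a contradiction. So there are at most $2^{kn(N+1)}$ points.
\end{proof}

\begin{lemma}\label{lem:regulator}
We have $\#A(K)_\tor\leq e^{O_A(n)}$ and $R_{A/K}\geq e^{-O_A(n+\rho)}$.
\end{lemma}
\begin{proof}
The first claim is Lemma \ref{lem:small} with $T=0$. For the second, identify $A(K)\otimes\R$, equipped with $n\hat h$, with Euclidean space $\R^\rho$. The Mordell--Weil lattice has covolume $R_{A/K}^{1/2}$. By averaging, some translate of the unit cube contains at least $R_{A/K}^{-1/2}$ lattice points. Subtracting one of them from the others produces equally many points with $n\hat h(P)\leq\rho$. Now apply Lemma \ref{lem:small} with $T=\rho/n$.
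\end{proof}

For the analytic terms, we apply Littlewood's argument \cite[\S14.2]{Titchmarsh} to the $n$th root of the $L$-function.

\begin{lemma}\label{lem:analytic}
Assume HWC, BSD, and GRH for $A/K$. Then, for every $\epsilon>0$, both $\rho$ and $\log|L^*|$ are at most $\epsilon\log D+O_{A,\epsilon}(n)$.
\end{lemma}
\begin{proof}
Put $\xi(s)=\Lambda(A/K,1+s)$. The function $\xi(s)/s^\rho$ is even, of order at most one, and has only imaginary zeros. So Hadamard's theorem gives
\begin{equation}\label{eq:hadamard}
\xi(s)=\xi^*s^\rho\prod_j\Bigl(1+\frac{s^2}{t_j^2}\Bigr),\qquad t_j>0.
\end{equation}
In particular, $|\xi(s)|\leq|\xi(4)|$ for $|s|\leq4$. The factor $(2\pi)^{-1-s}\Gamma(1+s)$ is bounded above and below in absolute value on the disc $|s-2|\leq2$.

By GRH, the function $u(s)=\frac1n\log L(A/K,1+s)$ is holomorphic on $|s-2|<2$. The Euler product gives $|u(s)|\leq2g\log\zeta(3/2)$ for $\Re(s)\geq1$. Set $H=1+\frac1n\log Q$. The inequality $|\xi(s)|\leq|\xi(4)|$ then gives $\Re u(s)\leq O_A(H)$ throughout $|s-2|<2$.

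Fix $0<\delta<1$. By the Borel--Carath\'eodory theorem, $u(s)\ll_{A,\delta}H$ on $|s-2|\leq2-\delta/2$. Apply the three circles theorem with center $2$ and radii $1$, $2-\delta$, and $2-\delta/2$. It gives $u(s)\ll_{A,\delta}H^\kappa$ on $|s-2|\leq2-\delta$, for some $\kappa=\kappa(\delta)<1$. Therefore
\begin{equation}\label{eq:littlewood}
\bigl|\log|L(A/K,1+s)|\bigr|\leq\delta\log Q+O_{A,\delta}(n)\quad\mbox{for }s=\delta\mbox{ and }s=2\delta.
\end{equation}
From \eqref{eq:hadamard}, we have $2^\rho\leq|\xi(2\delta)/\xi(\delta)|$ and $|\xi^*|\leq\delta^{-\rho}|\xi(\delta)|$. Inserting \eqref{eq:littlewood} yields
\begin{align*}
\rho\log2&\leq\tfrac52\delta\log Q+O_{A,\delta}(n),\\
\log|L^*|&\leq\tfrac32\delta\log Q+\rho\log(1/\delta)+O_{A,\delta}(n).
\end{align*}
Since $\delta$ is arbitrary, the first line and \eqref{eq:conductor} prove the claim for $\rho$. In the second line, we first choose $\delta$ small in terms of $\epsilon$. We then use the claim for $\rho$ with $\epsilon/(2\log(1/\delta))$ in place of $\epsilon$.
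\end{proof}

Substituting Lemmas \ref{lem:local}, \ref{lem:regulator}, and \ref{lem:analytic} into \eqref{eq:BSD} shows that $\#\Sh_{A/K}\lesssim D^{g/2}$. The descent sequence gives $\#\Sel_m(A/K)\leq m^{\rho+2g}\#\Sh_{A/K}$. We have thus proved the following.

\begin{proposition}\label{prop:selmer}
Assume HWC, BSD, and GRH for $A/K$. Then, for every fixed $m$,
\begin{equation*}
\#\Sel_m(A/K)\lesssim D^{g/2}.
\end{equation*}
\end{proposition}

\section{Comparing torsion in $\Cl(K)$ to Selmer groups}

The comparisons in this section are of the kind found in \cite{Ces} and \cite[\S3]{ST}. We need to check that the errors are only exponential in the degree.

\subsection{Class groups}

Let $F$ be a number field, let $S$ be a finite set of places containing those above $m$ and $\infty$, and let $G_{F,S}$ be the Galois group of the maximal extension of $F$ unramified outside $S$. For a finite $G_{F,S}$-module $M$, local duality and the local Euler characteristic formula \cite[\S I.2]{Milne} give
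\begin{equation}\label{eq:localH1}
\prod_{v\in S}\#H^1(F_v,M)\leq(\#M)^{2\#S+[F:\Q]}.
\end{equation}

\begin{lemma}\label{lem:class}
Let $M$ be $\Z/m\Z$ or $\mu_m$. Then
\begin{equation*}
h_m(F)\leq\#H^1(G_{F,S},M)\leq m^{2\#S+2[F:\Q]}h_m(F).
\end{equation*}
\end{lemma}
\begin{proof}
Let $U(\Z/m\Z)=\Hom(\Cl(F),\Z/m\Z)$ be the group of everywhere unramified characters. Let $U(\mu_m)\subset F^\times/F^{\times m}$ consist of the classes all of whose valuations are divisible by $m$. The latter group sits in an exact sequence
\begin{equation*}
0\to\mathcal O_F^\times/\mathcal O_F^{\times m}\to U(\mu_m)\to\Cl(F)[m]\to0.
\end{equation*}
So in both cases, $h_m(F)\leq\#U(M)\leq m^{[F:\Q]}h_m(F)$. The group $U(M)$ lies in $H^1(G_{F,S},M)$, and contains every class of that group which is locally trivial at all places of $S$. Its index is therefore bounded by \eqref{eq:localH1}.
\end{proof}

\subsection{Selmer groups}

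Suppose that $S$ also contains the places above $N_A$. By \cite[\S I.6]{Milne}, the group $\Sel_m(A/F)$ is the kernel of the map
\begin{equation*}
H^1(G_{F,S},A[m])\to\prod_{v\in S}H^1(F_v,A).
\end{equation*}
This map factors through $\prod_{v\in S} H^1(F_v,A[m])$. So \eqref{eq:localH1} implies that
\begin{equation}\label{eq:index}
\bigl[H^1(G_{F,S},A[m]):\Sel_m(A/F)\bigr]\leq m^{2g(2\#S+[F:\Q])}.
\end{equation}

\begin{proposition}\label{prop:general}
Suppose that $A[m]$ contains a $G_K$-submodule $M=M_1\oplus\cdots\oplus M_s$, where each $M_i$ is isomorphic to $\Z/m_i\Z$ or to $\mu_{m_i}$. Assume HWC, BSD, and GRH for $A/K$. Then
\begin{equation*}
h_{m_1}(K)\cdots h_{m_s}(K)\lesssim D^{g/2}.
\end{equation*}
\end{proposition}
\begin{proof}
Take $S$ to consist of the places above $mN_A$ and $\infty$, so that $\#S\ll_{A,m}n$. By Lemma \ref{lem:class}, the left hand side is at most $\#H^1(G_{K,S},M)$. The kernel of $H^1(G_{K,S},M)\to H^1(G_{K,S},A[m])$ is a quotient of $H^0(G_{K,S},A[m]/M)$, and so has order at most $m^{2g}$. The result now follows from \eqref{eq:index} and Proposition \ref{prop:selmer}.
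\end{proof}

\subsection{Five abelian varieties}

The genus $2$ curve below belongs to a family found by Elkies \cite{Elkies}.

\begin{lemma}\label{lem:examples}
The Jacobians of the following curves contain the indicated $G_\Q$-modules.
\begin{equation*}
\begin{array}{rll}
E_1:&y^2=x(x+9)(x+25)&\Z/4\Z\oplus\mu_4\\[.03in]
E_2:&y^2+y=x^3-x^2-10x-20&\Z/5\Z\oplus\mu_5\\[.03in]
E_3:&y^2+xy+y=x^3+4x-6&\Z/6\Z\oplus\mu_3\\[.03in]
E_4:&y^2+xy+y=x^3-19x+26&\Z/6\Z\oplus\Z/2\Z\\[.03in]
\mathcal C:&y^2=x\prod_{r\in\{1,5,7,8,9\}}(x-r^2)&(\Z/2\Z)^4\oplus\Z/5\Z
\end{array}
\end{equation*}
\end{lemma}
\begin{proof}
The differences of the roots of the cubic defining $E_1$ are $\pm9$, $\pm16$, and $\pm25$, so $\Q(E_1[4])=\Q(i)$. Since the roots are real, the period lattice is rectangular. Thus complex conjugation acts diagonally on $E_1[4]$, with eigenvalues $1$ and $-1$.

The curve $E_2$ is $X_0(11)$, for which the claim is classical. The curve $E_3$ has the point $(1,-1)$ of order $2$ and the point $(2,2)$ of order $3$. Its discriminant is the cube $(-28)^3$, so $[\Q(E_3[3]):\Q]$ is prime to $3$ and $E_3[3]$ splits. The curve $E_4$ has the point $(4,2)$ of order $3$, and has points of order $2$ with $x=3$, $-5$, and $7/4$.

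Finally, the Weierstrass points of $\mathcal C$ are rational, which accounts for the $2$-torsion. Its equation may be rewritten as
\begin{equation*}
y^2=G(x)^2-2520^2x,\qquad G(x)=x(x^2-110x+2629).
\end{equation*}
Hence $y-G(x)$ has divisor $W+2\infty_+-3\infty_-$, where $W=(0,0)$. As $2W\sim\infty_++\infty_-$, the nonzero rational class $\infty_+-\infty_-$ has order $5$.
\end{proof}

\section{Bounding Selmer groups over cyclotomic fields}

No conjectures are assumed in this section. Let $q>11$ be prime, and let $K\subset\Q(\zeta_q)$ have degree $n\geq q^{7/8+\eta}$. We treat two cases together:
\begin{equation*}
\begin{array}{lll}
\ell=3,&E=E_3,&F=K(\mu_3);\\[.03in]
\ell=5,&E=E_2,&F=K,\mbox{ with $K$ imaginary.}
\end{array}
\end{equation*}
These curves have conductors $14$ and $11$. In both cases $E$ has good ordinary reduction at $\ell$, we have $E[\ell]\cong\Z/\ell\Z\oplus\mu_\ell$, and $F$ is an imaginary abelian field. A superscript $-$ denotes the $(-1)$-eigenspace of complex conjugation. In every field, $S$ denotes the set of places above $\ell qN_E$ and $\infty$. Dimensions are taken over $\F_\ell$. Our goal is the following substitute for Proposition \ref{prop:selmer}.

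\begin{proposition}\label{prop:cyclotomic}
We have
\begin{equation*}
\#\Sel_\ell(E/F)^-\leq e^{O_\eta(n)}\Bigl(\frac{q^2\log^2q}{n}\Bigr)^{[F:\Q]/4}.
\end{equation*}
\end{proposition}

\subsection{The Iwasawa module}

Let $F_\infty=\bigcup_j F_j$ be the cyclotomic $\Z_\ell$-extension of $F$. Since $F$ is at most tamely ramified at $\ell$, we have $\Gal(F_\infty/\Q)=\Delta\times\Gamma$, with $\Delta=\Gal(F/\Q)$ and $\Gamma\cong\Z_\ell$. Let $\sigma\in\Delta$ generate the inertia group at $q$, which is cyclic of order $n$. Let $\gamma$ be a topological generator of $\Gamma$, put $T=\gamma-1$, and let $\m=(\ell,T)\subset\Z_\ell[[T]]$. We define $X$ to be the Pontryagin dual of $\Sel_{\ell^\infty}(E/F_\infty)^-$.

We use the following published results.
\begin{itemize}
\item (Ferrero--Washington \cite{FW}.) The $\ell$-ranks of the groups $\Cl(F_j)$ are bounded as $j\to\infty$.
\item (Ribet \cite{Ribet}.) The group $B=E(F_\infty)[\ell^\infty]$ is finite.
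\item (Kato \cite[Theorem 17.4]{Kato}.) The dual of $\Sel_{\ell^\infty}(E/F_\infty)$ is a torsion $\Z_\ell[[T]]$-module.
\item (Hachimori--Matsuno \cite{HM}.) When this dual is torsion, its maximal finite submodule is isomorphic to the inverse limit of the kernels of the maps $\Sel_{\ell^\infty}(E/F_j)\to\Sel_{\ell^\infty}(E/F_\infty)$.
\end{itemize}

\begin{lemma}\label{lem:mu}
The module $X$ is finitely generated over $\Z_\ell$, and its torsion subgroup is generated by two elements. Moreover,
\begin{equation*}
\dim\Sel_\ell(E/F)^-\leq\dim X/\m X+4.
\end{equation*}
\end{lemma}
\begin{proof}
The dual of $X/\ell X$ is a quotient of $\varinjlim_j\Sel_\ell(E/F_j)^-$. For the first claim, it therefore suffices to bound $\dim\Sel_\ell(E/F_j)^-$ independently of $j$; this bound may depend on $F$. Note that $F_\infty$ has only finitely many finite places in $S$. A class in $\Sel_\ell(E/F_j)^-$ has one component in $H^1(G_{F_j,S},\Z/\ell\Z)$ and one in $H^1(G_{F_j,S},\mu_\ell)^-$.

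At a place above $\ell$, the kernel of reduction on $E[\ell]$ is $\mu_\ell$, and the reduction of a Kummer cocycle is trivial on inertia. So the first component is unramified above $\ell$. It is tamely ramified at a bounded number of other places. It thus lies in a space of bounded dimension, by Ferrero--Washington.

By Kummer theory, $H^1(G_{F_j,S},\mu_\ell)^-$ is an extension of a subgroup of the $\ell$-torsion in the $S$-class group by $(\mathcal O_{F_j,S}^\times/\ell)^-$. The former has bounded dimension by Ferrero--Washington. So does the latter, because the minus part of the unit group of a CM field has rank zero. This proves finite generation.

The torsion subgroup of $X$ is now a finite submodule. Each kernel in the theorem of Hachimori and Matsuno lies in $H^1(F_\infty/F_j,B)$, which is a quotient of $B$ and so has two generators. A finite inverse limit embeds in one of its terms, and the second claim follows.

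Lastly, the dual of $X/\m X$ is $\Sel_{\ell^\infty}(E/F_\infty)^-[\ell]^\Gamma$. The natural map from $\Sel_\ell(E/F)^-$ to this group has kernel of dimension at most
$\dim B^\Gamma/\ell B^\Gamma+\dim H^1(\Gamma,B)[\ell]\leq4$.
\end{proof}

The next lemma is the trivial bound, applied in subfields of $F$.

\begin{lemma}\label{lem:subfield}
For $d\mid n$, we have $\dim X/(\m,\sigma^d-1)X\ll d\log q$.
\end{lemma}
\begin{proof}
Let $F'\subset F$ be the fixed field of $\sigma^d$, and put $H=\Gal(F_\infty/F')$. The dual of the module in question is contained in the $\ell$-torsion of the target of the restriction map
\begin{equation*}
H^1(G_{F',S},E[\ell^\infty])\to H^1(G_{F_\infty,S},E[\ell^\infty])^H.
\end{equation*}
The cokernel embeds in $H^2(H,B)$. Since $H=\langle\sigma^d\rangle\times\Gamma$, this last group is an extension of two subquotients of $B$, and so has $\ell$-rank at most $4$. The source is cofinitely generated, with $\ell$-rank at most $\dim H^1(G_{F',S},E[\ell])$, and the same then holds for its image.

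By Lemma \ref{lem:class}, this dimension is $O(d+\log\#\Cl(F'))$, because $[F':\Q]\leq2d$ and $\#S\ll d$. Finally, $|\Disc(F')|\leq(3q)^{2d}$, so \eqref{eq:trivial} gives $\log\#\Cl(F')\ll d\log q$.
\end{proof}

\subsection{Modular symbols and Kato's divisibility}

Let $f_E$ be the newform attached to $E$. For $x\in\Q$, let $[x]$ be the imaginary part of $2\pi i\int_x^{i\infty}f_E(z)\,dz$, divided by a fixed period chosen so that every $[x]$ is an integer. Manin's continued fraction expansion \cite{Manin} writes $[a/b]$ as a sum of $O(\log 2b)$ terms from a fixed finite set. Thus $[a/b]\ll\log 2b$.

For an odd primitive Dirichlet character $\psi$ of conductor $b\in\{q,3q\}$, define the algebraic integer
\begin{equation*}
\Theta(\psi):=\sum_{a\bmod b}\psi(a)[a/b].
\end{equation*}
By Birch's formula, $\Theta(\psi)$ is a nonzero multiple of $L(E,\bar\psi,1)$. The map $\psi\mapsto\Theta(\psi)$ commutes with Galois conjugation. Parseval's identity for the two moduli gives
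\begin{equation}\label{eq:parseval}
\sum_\psi|\Theta(\psi)|^2\ll q^2\log^2q.
\end{equation}

Fix an embedding $\bar\Q\subset\bar\Q_\ell$, and let $v$ be the valuation with $v(\ell)=1$. For an odd character $\psi$ of $\Delta$, let $P_\psi$ be the characteristic polynomial of $T$ on the $\psi$-eigenspace of $X\otimes\bar\Q_\ell$. It is a distinguished polynomial.

Let $\alpha\in\Z_\ell^\times$ be the unit root of Frobenius for $E$ at $\ell$, and suppose that $\psi(\sigma)\neq1$. The $\ell$-adic $L$-function $\mathcal L_\psi(T)$ of \cite[Chapter I]{MTT}, formed with our integral symbols, lies in $\Z_\ell[\psi][[T]]$. It satisfies $\mathcal L_\psi(0)=e_\psi\Theta(\psi)$, where
\begin{equation*}
e_\psi=\begin{cases}(1-\psi(\ell)\alpha^{-1})(1-\bar\psi(\ell)\alpha^{-1})&\mbox{if }\ell\nmid b,\\ \alpha^{-1}&\mbox{if }\ell\mid b.\end{cases}
\end{equation*}
We need two further results.
\begin{itemize}
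\item (Kato \cite[Theorem 17.4(2)]{Kato}.) The polynomial $P_\psi$ divides $\mathcal L_\psi$ in the ring $\Z_\ell[\psi][[T]][1/\ell]$.
\item (Chinta \cite{Chinta}.) For a fixed elliptic curve $E'/\Q$, the number of characters $\chi$ modulo the prime $q$ with $L(E',\chi,1)=0$ is $O_{E',\epsilon}(q^{7/8+\epsilon})$.
\end{itemize}
In the first statement, Kato's theorem is applied over $\Q(\mu_{\ell^\infty})$ to the newforms $f_E\otimes\chi$, with $\chi$ of conductor $q$. These have good ordinary reduction at $\ell$. Restriction identifies their Selmer groups with the corresponding eigenspaces up to groups of finite exponent, which do not affect $P_\psi$. This part of his theorem has no hypothesis on the residual representation. Other conventions replace $\psi$ by $\bar\psi$, or $\gamma$ by $\gamma^{-1}$, and neither change affects the next lemma.

\begin{lemma}\label{lem:kato}
Let $\Psi$ be a Galois-stable set of odd characters of $\Delta$, each satisfying $\psi(\sigma)\neq1$ and $\Theta(\psi)\neq0$. Then
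\begin{equation*}
\log\ell\cdot\sum_{\psi\in\Psi}v(P_\psi(0))\leq\frac{[F:\Q]}4\log\Bigl(\frac{q^2\log^2q}{n}\Bigr)+O(n).
\end{equation*}
\end{lemma}
\begin{proof}
Since $P_\psi$ is distinguished, Weierstrass division shows that Kato's divisibility holds in $\Z_\ell[\psi][[T]]$. Hence $v(P_\psi(0))\leq v(e_\psi)+v(\Theta(\psi))$.

The number $\alpha$ has complex absolute value $\sqrt\ell$, so it is not a root of unity. The difference of two distinct roots of unity has valuation at most $1$. So at most one root of unity $\zeta$ satisfies $v(\alpha-\zeta)>1$, and therefore $v(e_\psi)=O(1)$.

The product $\Pi=\prod_{\psi\in\Psi}\Theta(\psi)$ is a nonzero rational integer, so $v(\Pi)\log\ell\leq\log|\Pi|$. We may assume that $k=\#\Psi$ is positive. Let $W=Cq^2\log^2q$, with $C$ a large absolute constant. By \eqref{eq:parseval} and the inequality of arithmetic and geometric means, $|\Pi|\leq(W/k)^{k/2}$. This expression increases with $k$ for $k\leq W/e$, and $k\leq[F:\Q]/2\in\{n/2,n\}$. The lemma follows.
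\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:cyclotomic}:}
Let $\mathcal B$ consist of $1$, together with those $d>1$ for which some odd character $\psi$ of $\Delta$ has $\psi(\sigma)$ of order $d$ and $\Theta(\psi)=0$. Such a character has at least $\varphi(d)$ conjugates, all with vanishing central value. Apply Chinta's theorem to $E$ and to its quadratic twist by $-3$. It gives $\sum_{d\in\mathcal B}\varphi(d)\ll_\eta q^{7/8+\eta/2}$. Since $d\ll\varphi(d)\log q$, we obtain
\begin{equation}\label{eq:bad}
\sum_{d\in\mathcal B}d\log q\ll_\eta n.
\end{equation}

Let $X'=X/X_\tor$. Put $\Phi=\prod_{d\in\mathcal B}\Phi_d(\sigma)$, where $\Phi_d$ is the $d$th cyclotomic polynomial, and let $Y=\Phi X'$. By Lemma \ref{lem:mu},
\begin{equation}\label{eq:split}
\dim\Sel_\ell(E/F)^-\leq\dim Y/\m Y+\dim X'/(\m,\Phi)X'+6.
\end{equation}
The corank of a product of endomorphisms of $X'/\m X'$ is at most the sum of their coranks, and $\Phi_d(\sigma)$ divides $\sigma^d-1$. So the middle term on the right of \eqref{eq:split} is at most
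\begin{equation*}
\sum_{d\in\mathcal B}\dim X/(\m,\sigma^d-1)X.
\end{equation*}
This is $O_\eta(n)$, by Lemma \ref{lem:subfield} and \eqref{eq:bad}.

Let $\Psi$ be the set of odd characters $\psi$ of $\Delta$ for which the order of $\psi(\sigma)$ is not in $\mathcal B$. It satisfies the hypotheses of Lemma \ref{lem:kato}. The module $Y$ is free of finite rank over $\Z_\ell$, and $Y\otimes\bar\Q_\ell$ is the sum of the $\psi$-eigenspaces of $X\otimes\bar\Q_\ell$ over $\psi\in\Psi$. Consequently,
\begin{equation*}
\dim Y/\m Y\leq v\bigl(\det(T\mid Y)\bigr)=\sum_{\psi\in\Psi}v(P_\psi(0)).
\end{equation*}
Lemma \ref{lem:kato} and \eqref{eq:split} complete the proof. $\Box$

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:cyclotomic}}

\noindent\textbf{Proof of Theorem \ref{thm:main}:}
Write $h_m$ for $h_m(K)$. Applying Proposition \ref{prop:general} to the five Jacobians of Lemma \ref{lem:examples}, in order, gives
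\begin{equation*}
h_4^2\lesssim D^{1/2},\quad h_5^2\lesssim D^{1/2},\quad h_2h_3^2\lesssim D^{1/2},\quad h_2^2h_3\lesssim D^{1/2},\quad h_2^4h_5\lesssim D.
\end{equation*}
The first four inequalities settle the cases $m\leq5$. We have $h_4\leq h_2^2$ and $h_8^2\leq h_4^3$, as one checks on each cyclic factor of the class group. Hence
\begin{align*}
h_6^3&=(h_2h_3^2)(h_2^2h_3)\lesssim D,&
h_8^2&\leq h_4^3\lesssim D^{3/4},\\
h_{10}^4&=(h_2^4h_5)\,h_5^3\lesssim D^{7/4},&
h_{12}^4&\leq(h_2h_3^2)^2h_4^3\lesssim D^{7/4}.
\end{align*}
These are the remaining cases, and the abelian surface was used only for $m=10$. Since the five varieties are fixed, all the constants depend only on $\epsilon$. $\Box$

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:cyclotomic}:}
We may assume that $q>11$, and we use the notation of the previous section. By \eqref{eq:index}, the index of $\Sel_\ell(E/F)^-$ in $H^1(G_{F,S},E[\ell])^-$ is $e^{O(n)}$. So Proposition \ref{prop:cyclotomic} gives
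\begin{equation}\label{eq:final}
\#H^1(G_{F,S},\Z/\ell\Z)^-\cdot\#H^1(G_{F,S},\mu_\ell)^-\leq e^{O_\eta(n)}\Bigl(\frac{q^2\log^2q}{n}\Bigr)^{[F:\Q]/4}.
\end{equation}

Suppose that $\ell=5$, so that $F=K$. The constructions in the proof of Lemma \ref{lem:class} commute with complex conjugation. Thus each factor on the left of \eqref{eq:final} is at least $h_5^-(K)$, which proves the second bound of the theorem.

Suppose that $\ell=3$, so that $[F:\Q]=2n$. As $\mu_3\subset F$, we have
\begin{equation*}
H^1(G_{F,S},\mu_3)=H^1(G_{F,S},\Z/3\Z)\otimes\mu_3,
\end{equation*}
and this twist exchanges the two eigenspaces of complex conjugation. The left side of \eqref{eq:final} is therefore the order of the whole group $H^1(G_{F,S},\Z/3\Z)$. By Shapiro's lemma, this group is $H^1(G_{K,S},\Z/3\Z\oplus\mu_3)$, which has order at least $h_3(K)^2$ by Lemma \ref{lem:class}. This proves the first bound.

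The final assertions follow because $D=q^{n-1}$, and $n\geq(q-1)/2$ for the fields in question. $\Box$

\end{document}
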